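# A geometric cascade of stability exchanges of standing-wave solitons in spin-orbit-coupled spin-1 Bose-Einstein condensates in a Zeeman field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the stability of the two families of standing-wave bright solitons, SW1 and SW2, of a spin-orbit-coupled spin-1 condensate in a weak Zeeman field. He and Lin observed numerically that the stability domains of these families are complementary and alternate as the spin-exchange interaction $c_2$ grows. We prove an explicit criterion for nonlinear stability and for exponential instability, with an error bound that is uniform in $c_2$. At any fixed, sufficiently weak linear Zeeman field, each family changes its stability infinitely many times as $c_2\to\infty$. The thresholds are given to leading order in closed form. Asymptotically, the stability domain of one family is that of the other multiplied by $\exp(\pi k_1/\gamma)$, where $\gamma$ is the spin-orbit coupling and $k_1$ is the inverse soliton width. This factor does not depend on the field. We also prove that momentum conservation stabilizes SW1 for ferromagnetic interactions, and that a quadratic Zeeman term interrupts the cascade at an explicit coupling.

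## 1. Introduction

Laser dressing produces spin-orbit coupling (SOC) in spin-1/2 and spin-1 Bose-Einstein condensates (BECs) [1, 2]. The lowest energy branch can then have two minima, which give rise to plane-wave (PW) and standing-wave (SW) phases [3]. With attractive interactions, both phases have bright-soliton counterparts. For spin 1/2 these were found in [4, 5], where their stability was assessed numerically. For spin 1 there are variational solutions [6], exact zero-field solutions [7] and small-amplitude expansions [8]. Without SOC, stability thresholds of polar solitons have been obtained from solvable $\mathrm{sech}^2$ potentials [9], and the real stationary states of the integrable case have been classified [10].

The closest work is that of He and Lin [11], who computed the spin-1 solitons and their linear spectra in a linear Zeeman field. They found that one of the two SW families is stable where the other is unstable, and that the two exchange roles several times as $c_2$ increases. They expected the exchanges to continue. To our knowledge, no derivation of this behaviour and no formula for the thresholds has been given. Perturbation theory at fixed $c_2$ cannot show that the exchanges continue indefinitely, because its range of validity could shrink as $c_2$ grows.

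In this work, we prove a stability criterion whose range of validity in the linear Zeeman field is independent of $c_2$ (theorem 1). From it we obtain the infinite sequence of exchanges and its scaling law (theorem 2). The framework is standard: reduction to a broken-symmetry parameter [12], the energy-momentum method [13, 14], and a variational characterization of real growth rates [15]. Exchanges of stability are also familiar for lattice solitons [16, 17]. The new ingredients are the uniform estimates and the solution of the strong-coupling limit, in which the stability is decided in the soliton tails. All results require a weak field, and PW solitons are not treated.

Sections 2 and 3 introduce the model and a rotating frame adapted to its spectrum. Section 4 establishes the stability criterion, section 5 derives the cascade, and section 6 concludes. The appendices contain the estimates.

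## 2. Model

We use the dimensionless Gross-Pitaevskii system of [11] for $\psi=(\psi_{+1},\psi_0,\psi_{-1})^T$:

$$
i\partial_t\psi=\Big(-\tfrac12\partial_x^2-i\gamma F_x\partial_x-pF_z+qF_z^2+c_0|\psi|^2+c_2\,\mathbf f\cdot\mathbf F\Big)\psi . \tag{1}
$$

Here $\mathbf F$ denotes the spin-1 matrices, $\mathbf f=\psi^\dagger\mathbf F\psi$ is the spin density, and $p$ and $q$ are the linear and quadratic Zeeman strengths. We take $\gamma>0$ and $c_0<0$. The interaction is antiferromagnetic for $c_2>0$ and ferromagnetic for $c_2<0$.

Equation (1) is globally well posed in $H^1$ and conserves the energy, the norm $N$ and the momentum $P$. A soliton is *orbitally stable* if every solution that starts sufficiently close to it in $H^1$ stays as close as desired for all time, up to a translation and a global phase. We call it *unstable* if its linearization has an exponentially growing eigenmode.

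## 3. Single-particle energy spectrum

For $q=0$ the branches are $E_0=k^2/2$ and $E_\pm=k^2/2\pm\sqrt{\gamma^2k^2+p^2}$. At $p=0$, the minima of $E_-$ lie at $k=\pm\gamma$ and equal $-\gamma^2/2$. We fix a chemical potential $\mu<-\gamma^2/2$ and define

$$
k_1=\sqrt{-2\mu-\gamma^2},\qquad \nu=\frac{\gamma}{k_1},\qquad \kappa=\sqrt{1+\nu^2},
$$

$$
g=\frac{c_2}{|c_0|},\qquad \Lambda=4g-2,\qquad \tilde p=\frac{2p}{k_1^2},\qquad \tilde q=\frac{2q}{k_1^2}.
$$

Both minima can be moved to zero momentum by a position-dependent spin rotation, a familiar device for SOC [18]. Write $\psi_{\pm1}=(A\pm W)/\sqrt2$ and $\psi_0=-iB$. Then $-iF_x$ acts as $J(A,B,W)=(-B,A,0)$, and $F_z(A,B,W)=(W,0,A)$. We set

$$
(A,B,W)=\frac{k_1}{\sqrt{|c_0|}}\,e^{-i\mu t}\,e^{(\gamma x+\theta)J}\,\phi(k_1x,\,k_1^2t/2), \tag{2}
$$

where $\theta$ is a constant, and we call the scaled variables $x$ and $t$ again. Let $\phi=(a,b,w)$, $\mathbf z=(a,b)$, $\vartheta=\nu x+\theta$ and $\mathbf e=(\cos\vartheta,-\sin\vartheta)$. Equation (1) becomes $i\phi_t=\delta S/\delta\bar\phi$, with

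$$
\begin{aligned}
S=\int\Big[&|\phi'|^2+|\mathbf z|^2+\kappa^2|w|^2-|\phi|^4+4g\,|\mathrm{Re}(\bar w\mathbf z)|^2+4g\,(\mathrm{Im}\,\bar ab)^2\\
&-2\tilde p\,\mathrm{Re}(\bar w\,\mathbf e\cdot\mathbf z)+\tilde q\,(|\mathbf e\cdot\mathbf z|^2+|w|^2)\Big]dx .
\end{aligned}\tag{3}
$$

A real stationary state $\Phi=(\mathbf z,w)$ solves $\mathcal E(\Phi)=0$, where

$$
\mathcal E(\Phi)=\begin{pmatrix}-\mathbf z''+\mathbf z-2|\mathbf z|^2\mathbf z+\Lambda w^2\mathbf z-\tilde p\,w\,\mathbf e+\tilde q\,(\mathbf e\cdot\mathbf z)\,\mathbf e\\[2pt] -w''+\kappa^2w+\Lambda|\mathbf z|^2w-2w^3-\tilde p\,\mathbf e\cdot\mathbf z+\tilde q\,w\end{pmatrix}. \tag{4}
$$

Translations now act by $\phi\mapsto e^{\nu sJ}\phi(\cdot+s)$, so the translation mode is $T=\Phi'+\nu J\Phi$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the real $L^2$ product and norm. Since $S(\bar\phi)=S(\phi)$, the quadratic part of $S(\Phi+\xi+i\zeta)$ has the form $\langle\xi,\mathcal L_+\xi\rangle+\langle\zeta,\mathcal L_-\zeta\rangle$. The linear stability problem is

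$$
\lambda\xi=\mathcal L_-\zeta,\qquad \lambda\zeta=-\mathcal L_+\xi, \tag{5}
$$

and the symmetries give $\mathcal L_+T=0$ and $\mathcal L_-\Phi=0$.

## 4. Standing-wave solitons and their existence and stability domains

### 4.1. Without a Zeeman field

For $p=q=0$, the state $\Phi_0=(u,0,0)$ with $u=\mathrm{sech}\,x$ solves (4) for every $\theta$. Thus $\theta$ is the phase of the stripes relative to the envelope. The solitons SW1 and SW2 of [7, 11] correspond to $\theta_1=0$ and $\theta_2=\pi/2$. In the original variables, their components $\psi_{\pm1}$ carry the factors $\cos\gamma x$ and $\sin\gamma x$, respectively.

At $\Phi_0$ the operators are diagonal:

$$
\mathcal L_+^0=\mathrm{diag}(L_1,\,L_0,\,L),\qquad \mathcal L_-^0=\mathrm{diag}(L_0,\ L_0+4gu^2,\ L_0+\nu^2),
$$

$$
L_0=-\partial_x^2+1-2u^2,\qquad L_1=L_0-4u^2,\qquad L=-\partial_x^2+\kappa^2+\Lambda u^2 .
$$

We use the following known facts.

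- The eigenvalues of $-\partial_x^2-s(s+1)u^2$ are $-(s-n)^2$ for integers $0\le n<s$.
- $L_0\ge0$, and its kernel is spanned by $u$.
- $L_1$ has kernel spanned by $u'$, is nonnegative on $u^\perp$, and is positive definite on $\{u,u'\}^\perp$ [13].

We work in the range

$$
g>g_*=-\min\{1,\ (\kappa-1)(\kappa+2)/4\},
$$

in which $L>0$. This excludes strongly ferromagnetic couplings, for which the zero-field solitons were found to be unstable in [11]. Put $U_1=(u',0,0)$, $U_2=(0,u,0)$ and $T_0=U_1+\nu U_2$.

For $g<0$, the second block of $\mathcal L_-^0$ has a negative eigenvalue. The momentum constraint $\zeta\perp T_0$ removes it.

**Lemma.** *For $g_*<g<0$, the operator $\mathcal L_+^0$ is positive definite on $\{\Phi_0,U_1,U_2\}^\perp$, and $\mathcal L_-^0$ is positive definite on $\{\Phi_0,T_0\}^\perp$.*

*Proof.* The first claim follows from the facts above. For the second we use

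$$
\langle h,L_0h\rangle\ge2\langle h,u'\rangle^2,\qquad \langle h,L_1h\rangle\ge-2\langle h,u\rangle^2 .
$$

The left inequality is the Cauchy-Schwarz inequality for the form of $L_0$, since $L_0(xu)=-2u'$ and $\langle xu,-2u'\rangle=2$. For the right one, note that $L_1(u+xu')=-2u$ and $\langle u+xu',u\rangle=1$, and apply $L_1\ge0$ to $h-\langle h,u\rangle(u+xu')\in u^\perp$.

Now $L_0+4gu^2=(1+g)L_0+|g|L_1$, and $\zeta\perp T_0$ means $\langle\zeta_1,u'\rangle=-\nu\langle\zeta_2,u\rangle$. Hence

$$
\langle\zeta,\mathcal L_-^0\zeta\rangle\ge2(\nu^2+g)\langle\zeta_2,u\rangle^2+(1+g)\langle\zeta_2,L_0\zeta_2\rangle+\nu^2\|\zeta_3\|^2 .
$$

All coefficients are positive, because $|g_*|\le1$ and $|g_*|<\kappa^2-1=\nu^2$. The form can therefore vanish only if $\zeta_2=\zeta_3=0$ and $\zeta_1\propto u$, which $\zeta\perp\Phi_0$ excludes. The essential spectrum starts at 1, so positivity implies positive definiteness. ∎

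### 4.2. With a Zeeman field

The field removes the degeneracy in $\theta$. Its effect is governed by

$$
D=\langle u\cos\nu x,\,L^{-1}(u\cos\nu x)\rangle-\langle u\sin\nu x,\,L^{-1}(u\sin\nu x)\rangle,\qquad
\Delta=\tilde p^2D-\frac{2\pi\nu}{\sinh\pi\nu}\,\tilde q . \tag{6}
$$

Fix $g_0\in(g_*,0)$, and set $G=g+2$ and $\varepsilon^2=\tilde p^2+\sqrt G\,|\tilde q|$. Unless stated otherwise, constants depend only on $\nu$ and $g_0$. In particular, they do not depend on $g$.

**Theorem 1.** *There are $\varepsilon_*,C>0$ such that the following holds for all $g\ge g_0$ and $\varepsilon\le\varepsilon_*$. For $\theta=\theta_j$, $j=1,2$, equation (4) has an exponentially localized solution SW$j$ with $\|\Phi-\Phi_0\|_\infty\le C\varepsilon/\sqrt G$. There are real numbers $\sigma_j$, defined in (10), with*

$$
|\sigma_1-\Delta|+|\sigma_2+\Delta|\le C\varepsilon^4/G, \tag{7}
$$

*such that SW$j$ is orbitally stable if $\sigma_j>0$ and has a real growth rate $\lambda>0$ if $\sigma_j<0$.*

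In particular, exactly one of the two solitons is stable whenever $|\Delta|>C\varepsilon^4/G$.

*Proof.* **Existence.** For every $\theta$, appendix A constructs a locally unique, exponentially localized $\Phi=(u+\alpha,\beta,w)$ and numbers $\ell_1,\ell_2$, all analytic in $\theta$, such that

$$
\mathcal E(\Phi)=\ell_1U_1+\ell_2U_2,\qquad \langle\alpha,u'\rangle=\langle\beta,u\rangle=0 . \tag{8}
$$

It also shows that

$$
2\ell_2=\tfrac12\Delta\sin2\theta+O(\varepsilon^4/G), \tag{9}
$$

and that this estimate can be differentiated in $\theta$.

Consider the reflections $\mathcal P_j(a,b,w)(x)=(a,-b,(-1)^{j-1}w)(-x)$. The reflection $\mathcal P_j$ maps the problem at $\theta_j+s$ to the problem at $\theta_j-s$, and it reverses the signs of $U_1$ and $U_2$. By uniqueness, $\ell_1(\theta_j)=\ell_2(\theta_j)=0$, which gives the two solitons. We define

$$
\sigma_j=2\ell_2'(\theta_j), \tag{10}
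$$

and (7) follows from (9).

Translation invariance of $S$ gives $\langle\mathcal E(\Phi),T\rangle=0$ for every $\theta$. Since $\langle U_1,T\rangle=\tfrac23+O(\varepsilon^2)$ and $\langle U_2,T\rangle=2\nu+O(\varepsilon^2)$, we get

$$
\ell_1=-(3\nu+O(\varepsilon^2))\,\ell_2 . \tag{11}
$$

**Uniform positivity.** Now let $\theta=\theta_j$, and introduce the norms

$$
\|\xi\|_+^2=\|\xi\|_{H^1}^2+G\|u\xi_3\|^2,\qquad \|\zeta\|_-^2=\|\zeta\|_{H^1}^2+G\|u\zeta_2\|^2 .
$$

The lemma at $g=g_0$ provides $K,c>0$ such that

$$
\begin{aligned}
\langle\xi,\mathcal L_+^0\xi\rangle+K\big(\langle\xi,\Phi_0\rangle^2+\langle\xi,U_1\rangle^2+\langle\xi,U_2\rangle^2\big)&\ge c\|\xi\|_+^2,\\
\langle\zeta,\mathcal L_-^0\zeta\rangle+K\big(\langle\zeta,\Phi_0\rangle^2+\langle\zeta,T_0\rangle^2\big)&\ge c\|\zeta\|_-^2 .
\end{aligned}
$$

Increasing $g$ adds $4(g-g_0)\|u\xi_3\|^2$ and $4(g-g_0)\|u\zeta_2\|^2$ to the left sides. With $c\le4$, both inequalities therefore hold for all $g\ge g_0$.

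Write $\boldsymbol\xi=(\xi_1,\xi_2)$ and $\boldsymbol\zeta=(\zeta_1,\zeta_2)$. At $\Phi$, the terms of the two forms that are proportional to $g$ are

$$
4g\int\big(|\xi_3\mathbf z+w\boldsymbol\xi|^2+2w\xi_3\,\mathbf z\cdot\boldsymbol\xi\big)dx,\qquad
4g\int\big((a\zeta_2-b\zeta_1)^2+2w\zeta_3\,\mathbf z\cdot\boldsymbol\zeta\big)dx .
$$

By (A3), $\sqrt G\,|\Phi-\Phi_0|\le C\varepsilon$ and $G|w||\mathbf z|\le C\varepsilon$. The forms of $\mathcal L_\pm$ thus differ from those of $\mathcal L_\pm^0$ by at most $C\varepsilon\|\cdot\|_\pm^2$.

Appendix A also gives $\|\Phi-\Phi_0\|\le C\sqrt\varepsilon$, and hence $\|T-T_0\|_{H^{-1}}\le C\sqrt\varepsilon$. For a small $\varepsilon_*$ independent of $g$, we conclude that

$$
\mathcal L_+\ \text{is coercive on}\ \{\Phi,U_1,U_2\}^\perp,\qquad \mathcal L_-\ \text{is coercive on}\ \{\Phi,T\}^\perp . \tag{12}
$$

**The stripe mode.** Both operators commute with $\mathcal P_j$. Under this reflection $\Phi$ is even, while $T$, $U_1$, $U_2$ and $R=\partial_\theta\Phi+J\Phi$ are odd.

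The action depends on $\theta$ only through $e^{\theta J}\phi$. Multiplying (8) by $e^{\theta J}$ and differentiating at $\theta_j$ gives

$$
\mathcal L_+R=\ell_1'U_1+\ell_2'U_2 .
$$

The constraints in (8) give $\langle U_1,R\rangle=O(\varepsilon^2)$ and $\langle U_2,R\rangle=2+O(\varepsilon^2)$. Every odd $\xi$ can therefore be written as $\xi=sT+s'R+\xi_\perp$, with $\xi_\perp$ odd and orthogonal to $U_1$ and $U_2$. Using (11), we obtain

$$
\langle\xi,\mathcal L_+\xi\rangle=(1+O(\varepsilon^2))\,\sigma_j\,s'^2+\langle\xi_\perp,\mathcal L_+\xi_\perp\rangle . \tag{13}
$$

In the rest of the proof, constants may depend on all parameters.

**Stability.** If $\sigma_j>0$, then (12) and (13) show that both $\mathcal L_\pm$ are coercive on $\{\Phi,T\}^\perp$. Near the orbit of $\Phi$, choose the translation and phase so that $\phi=\Phi+\xi+i\zeta$ with $\xi\perp T$ and $\zeta\perp\Phi$. Up to quadratic terms, the scaled norm and momentum differ from those of $\Phi$ by $\delta N=2\langle\xi,\Phi\rangle$ and $\delta P=-2\langle\zeta,T\rangle$. For large $K$, the conserved quantity

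$$
S(\phi)-S(\Phi)+K(\delta N^2+\delta P^2)
$$

then bounds $c\|\xi+i\zeta\|_{H^1}^2$ from above near the orbit. This proves orbital stability, as in [14].

**Instability.** Let $\sigma_j<0$. On the space of odd functions orthogonal to $T$, let $\mathcal B$ be the restriction of $\mathcal L_+$ and let $\mathcal A$ be the compression of $\mathcal L_-$. By (12), $\mathcal A$ is positive definite.

The bottom of the spectrum of $\mathcal B+s\mathcal A^{-1}$ is continuous in $s\ge0$. It is negative at $s=0$, by (13). It is positive for large $s$, because

$$
\langle\xi,\mathcal B\xi\rangle\ge\|\xi\|_{H^1}^2-C\|\xi\|^2,\qquad \|\xi\|^2\le C\|\xi\|_{H^1}\|\mathcal A^{-1/2}\xi\| .
$$

It therefore vanishes at some $s=\lambda^2>0$. The essential spectrum stays above that of $\mathcal B$, which is positive, so there is an eigenfunction with $\mathcal B\xi_0=-\lambda^2\mathcal A^{-1}\xi_0$.

Put $\zeta=\lambda\mathcal A^{-1}\xi_0$ and $\xi=\lambda^{-1}\mathcal L_-\zeta$. Then $\xi-\xi_0$ is a multiple of $T$, so $(\xi,\zeta)$ solves (5). ∎

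**Ferromagnetic and moderately antiferromagnetic interactions.** For $g_*<g\le\tfrac12$ we have $D>0$. To see this, put $u_\nu=ue^{i\nu x}$. By parity,

$$
D=\int u_\nu\,L^{-1}u_\nu\,dx .
$$

Since $0\le-\Lambda<\kappa(\kappa+1)$, the Neumann series of $L^{-1}$ about $(-\partial_x^2+\kappa^2)^{-1}$ converges. The Fourier transforms of $u_\nu$ and $u^2$ are positive, and so is the symbol of $(-\partial_x^2+\kappa^2)^{-1}$. Every term therefore contributes nonnegatively to $D$, and the first contributes positively.

Consequently, *in a weak nonzero field with $q\le0$, SW1 is orbitally stable and SW2 is unstable for $g_*|c_0|<c_2\le|c_0|/2$*. For $\kappa\ge2$ this includes the whole interval $c_0<c_2<0$, where [11] found SW1 to be linearly stable.

**Moving solitons.** Fix $g\ne0$. The block $L_0+4gu^2$ is then invertible. For a sufficiently weak field, now depending on $g$, and for $\sigma_j\neq0$, the kernels of $\mathcal L_+$ and $\mathcal L_-$ are thus spanned by $T$ and $\Phi$, respectively.

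Moving solitons are critical points of $S-vP$, which has the same two continuous symmetries as $S$. The implicit function theorem modulo these symmetries continues SW$j$ to all sufficiently small $v$. Both coercivity and an isolated unstable eigenvalue persist, so the moving soliton has the stability of the stationary one.

## 5. Cascade of stability exchanges

For large $c_2$, the interaction suppresses the field-induced component $w$ wherever $\Lambda u^2\gg1$. The field then locks the stripes at the edges of this region, near $|x|=\tfrac12\ln4\Lambda$. The stripe phase at these points advances logarithmically with $c_2$. Appendix B makes this quantitative:

$$
\Lambda D=\frac{\pi}{\sinh\pi\nu}\,\sin y+o(1)\qquad(\Lambda\to\infty), \tag{14}
$$

$$
y=\nu\ln\Lambda-\delta,\qquad \delta=4\,\mathrm{Im}\ln\Gamma\!\left(\frac{1+\kappa+i\nu}{2}\right).
$$

The error in (7) has the same order $1/\Lambda$, with an extra factor $\tilde p^2$. The oscillation therefore survives at fixed field.

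**Theorem 2.** *Let $q=0$. There is $p_*>0$, depending only on $\nu$, such that the following holds for each fixed $\tilde p$ with $0<|\tilde p|\le p_*$. For large $\Lambda$, the zeros of $\sigma_j$ are simple and form an infinite sequence $\Lambda_m^{(j)}$ with*

$$
\nu\ln\Lambda_m^{(j)}=m\pi+\delta+d_{m+j}+o(1)\qquad(m\to\infty), \tag{15}
$$

*where $d_{n+2}=d_n$ and $|d_n|\le C\tilde p^2$. Between $\Lambda_m^{(j)}$ and $\Lambda_{m+1}^{(j)}$, the soliton SW$j$ is orbitally stable if $m+j$ is odd and unstable if $m+j$ is even. In particular,*

$$
\lim_{m\to\infty}\frac{\Lambda_{m+1}^{(2)}}{\Lambda_m^{(1)}}=\lim_{m\to\infty}\frac{\Lambda_{m+1}^{(1)}}{\Lambda_m^{(2)}}=e^{\pi k_1/\gamma}, \tag{16}
$$

*with no correction in the field strength.*

*Proof.* Put $\Sigma_j(y)=\Lambda\sigma_j\sinh(\pi\nu)/(\pi\tilde p^2)$. The appendices show that $\Sigma_j$ and $\Lambda D$ are holomorphic and bounded in a half-strip of fixed width about the large real $y$ axis, and that (7) holds there.

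Appendix B also shows that there is a $2\pi$-periodic function $H$ such that, for real $y$,

$$
\Sigma_j(y+2\pi n)\to H\big(y+(j-1)\pi\big)\qquad(n\to\infty). \tag{17}
$$

By Vitali's theorem, the limits (14) and (17) hold locally uniformly in the strip, together with their derivatives. From (7) and Cauchy's estimate,

$$
|H(y)-\sin y|+|H'(y)-\cos y|\le C\tilde p^2\qquad(y\in\mathbb R).
$$

For small $p_*$, the zeros of $H$ are therefore simple, and there is exactly one within $C\tilde p^2$ of each multiple of $\pi$. Convergence in $C^1$ transfers these zeros, and the signs between them, to $\Sigma_j$. This gives (15), and theorem 1 gives the stability statements. In each ratio of (16), the two offsets $d_n$ have indices of equal parity and cancel. ∎

Thus, for large $c_2$, the two domains are complementary except possibly in intervals of relative width $O(\tilde p^2)$ between $\Lambda_m^{(1)}$ and $\Lambda_m^{(2)}$. To leading order, the thresholds are

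$$
c_2^{(m)}\simeq\frac{|c_0|}{4}\left[2+\exp\!\left(\frac{k_1}{\gamma}(m\pi+\delta)\right)\right]. \tag{18}
$$

**Comparison with published numerics.** Figure 8(b) of [11] uses $\mu=-2.5$, $\gamma=2.1$, $c_0=-0.5$ and $p=0.5$. These values give $\nu\approx2.734$, $\delta\approx2.76$ and $e^{\pi/\nu}\approx3.16$. Formula (18) then yields $c_2\approx1.3,\ 3.7,\ 11,\ 34$ for $m=1,\dots,4$, with SW1 becoming stable at even $m$. He and Lin report that SW1 is stable again at $c_2=34$. Their field corresponds to $\tilde p\approx1.7$, which we do not claim to be covered by the theorem, so this agreement is only a consistency check.

**Intermediate solitons.** The error in (9) vanishes at $\theta_1$ and $\theta_2$ and obeys the same bound after differentiation. Hence

$$
4\ell_2/\sin2\theta=\Delta+O(\varepsilon^4/G).
$$

For $q=0$ and each $\theta\in(0,\pi/2)$, this expression changes sign near every large threshold. By (11), its zero is an exact soliton. Solitons with every intermediate stripe phase therefore occur near each exchange, as intermediate states do in lattices [16, 17].

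**The quadratic Zeeman effect.** For $p,q\ne0$, equations (6), (7) and (14) give

$$
(-1)^{j-1}\Sigma_j=\sin y-\mathrm{sgn}(q)\frac{\Lambda}{\Lambda_q}+o(1)+O\!\left(\varepsilon^2\Big(1+\frac{\Lambda}{\Lambda_q}\Big)\right),\qquad \Lambda_q=\frac{p^2}{\gamma k_1|q|}.
$$

As long as $\Lambda$ is large and $\varepsilon$ is small, there are two regimes:

- For $\Lambda\le\Lambda_q/2$, the stability still alternates.
- For $\Lambda\ge2\Lambda_q$, only SW2 is stable if $q>0$, and only SW1 is stable if $q<0$.

For a magnetic field, $q=p^2/\Delta E_{\rm hf}$, where $\Delta E_{\rm hf}$ is the hyperfine splitting. The cutoff $\Lambda_q=|\Delta E_{\rm hf}|/(\gamma k_1)$ is then independent of the field strength. So $q$ competes with $p^2/\Lambda$, and $|q|\ll|p|$ alone does not justify neglecting it.

## 6. Conclusions

We have proved that the stability of the two SW solitons in a weak Zeeman field is governed by the explicit quantity (6), uniformly in the spin-exchange interaction. The stable soliton is stable in the nonlinear sense, including for ferromagnetic couplings above $g_*$.

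For a purely linear field, the alternation observed in [11] continues indefinitely. Its thresholds obey (15), and the scaling factor $e^{\pi k_1/\gamma}$ is exact at fixed field. A quadratic Zeeman term interrupts the alternation near $\Lambda_q$.

We have not evaluated the admissible field $p_*$. We have also not determined whether the offsets $d_0$ and $d_1$ differ, which would produce narrow intervals where both solitons are stable or both are unstable.

## Appendix A. Construction and uniform estimates

**A weighted bound for $L^{-1}$.** Let $r=1+\sqrt G\,u$. We claim that

$$
\|r^nL^{-1}h\|_\infty\le C\|r^{n-2}h\|_\infty,\qquad n=1,2. \tag{A1}
$$

For $g_0\le g\le9$, the weight $r$ is bounded and the Green function of $L$ is dominated by the one at $g_0$, so (A1) holds.

For $g\ge9$, put $\tau=1-1/r$. From $u'^2=u^2-u^4$ and $u''=u-2u^3$ we obtain

$$
r^n(r^{-n})''=n\tau\big((n+1)\tau-1\big)+n\tau\big(2-(n+1)\tau\big)u^2\le4\tau^2+u^2\le r-1+u^2 .
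$$

Since $(\Lambda-1)u^2\ge3(r-1)^2$, it follows that

$$
r^nL(r^{-n})\ge1-(r-1)+3(r-1)^2\ge r^2/2 .
$$

The maximum principle gives (A1) with $C=2$.

For $g\ge9$, we may also replace $\Lambda$ by a complex $\Lambda'$ with $|\Lambda'-\Lambda|\le G/4$, keeping $G$ and $r$ fixed. Then $|\Lambda'-\Lambda|u^2\le r^2/4$, and a Neumann series gives (A1) with $C=4$. These discs cover a half-strip in $y$.

**The fixed point.** Let $\eta=(\alpha,\beta)$. Equation (8) reads

$$
L_1\alpha+N_1=\ell_1u',\qquad L_0\beta+N_2=\ell_2u,\qquad Lw+N_3=\tilde p\,u\cos\vartheta, \tag{A2}
$$

where

$$
\begin{aligned}
(N_1,N_2)&=-2(2u\alpha+\eta\cdot\eta)\,\eta-2(\eta\cdot\eta)(u,0)+\Lambda w^2\mathbf z-\tilde p\,w\,\mathbf e+\tilde q\,(\mathbf e\cdot\mathbf z)\,\mathbf e,\\
N_3&=\Lambda(2u\alpha+\eta\cdot\eta)\,w-2w^3-\tilde p\,\mathbf e\cdot\eta+\tilde q\,w .
\end{aligned}
$$

We work with continuous functions vanishing at infinity, in the norm $\sqrt G\,(\|\eta\|_\infty+\|rw\|_\infty)$. The numbers $\ell_1$ and $\ell_2$ project out the kernels of $L_1$ and $L_0$. On the complements of these kernels, both operators have bounded inverses that do not depend on $g$.

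In a ball of radius $\rho\le1$ we have

$$
|\eta|\le\frac{\rho}{\sqrt G},\qquad |w|\le\frac{\rho}{\sqrt G\,r},\qquad |\mathbf z|\le\frac{r}{\sqrt G}.
$$

Together with $|\Lambda|\le CG$, these give $\sqrt G\,|N_i|\le C(\rho^2+\varepsilon^2)$. The corresponding Lipschitz constants are at most $C(\rho+\varepsilon)$. By (A1), the linear response $w_1=\tilde p\,L^{-1}(u\cos\vartheta)$ has norm at most $C\varepsilon$.

Inverting the three operators in (A2) therefore defines a contraction on a ball of small fixed radius, and its fixed point has norm $O(\varepsilon)$. Substituting back gives first $|\eta|\le C\varepsilon^2/\sqrt G$ and then $|N_3|\le C\varepsilon^3/\sqrt G$. Using (A1) with $n=2$, we arrive at

$$
|\eta|\le\frac{C\varepsilon^2}{\sqrt G},\qquad |w|\le\frac{C\varepsilon}{\sqrt G\,r},\qquad |w-w_1|\le\frac{C\varepsilon^3}{\sqrt G\,r^2}. \tag{A3}
$$

The same estimates hold for complex $\theta$ with $|\mathrm{Im}\,\theta|\le1$ and for $\Lambda$ in the discs above. The fixed point is holomorphic in both parameters.

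**Decay.** For real parameters, (8) has the form $\Phi''=\mathcal V\Phi+O(u)$ with a symmetric matrix $\mathcal V$. Since $g>-1$,

$$
\mathcal V\ge1-6|\Phi|^2-C\varepsilon\ge\tfrac12
$$

outside an interval independent of $g$. There $|\Phi|''\ge\tfrac12|\Phi|-Cu$ in the weak sense, so $|\Phi|\le Ce^{-|x|/2}$. With (A3), this yields $\|\Phi-\Phi_0\|^2\le C\varepsilon$. The same comparison, applied to the differentiated equation at fixed $g$, shows that $\partial_\theta\Phi$ decays exponentially.

**The reduced equation.** We have $2\ell_2=\langle u,N_2\rangle$. Its leading part is

$$
\tilde p\,\langle u\sin\vartheta,w_1\rangle-\tilde q\int u^2\sin\vartheta\cos\vartheta\,dx=\tfrac12\Delta\sin2\theta,
$$

by parity and $\int u^2\cos2\nu x\,dx=2\pi\nu/\sinh\pi\nu$. The remainder is

$$
\int u\Big[\Lambda w^2\beta+\tilde p\,(w-w_1)\sin\vartheta-2(2u\alpha+\eta\cdot\eta)\beta-\tilde q\,(\mathbf e\cdot\eta)\sin\vartheta\Big]dx . \tag{A4}
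$$

By (A3), the first two terms in the bracket are at most $C\varepsilon^4/(\sqrt G\,r^2)$, and the last two are at most $C\varepsilon^4/G$. Since $\int u\,r^{-2}dx\le4/\sqrt G$, this proves (9). Cauchy's estimate gives the same bound for the $\theta$-derivative.

## Appendix B. The limit of strong antiferromagnetic interaction

**Proof of (14).** Write $L^{-1}u_\nu=h_0+h_1$ with $h_0=u_\nu/(1+\Lambda u^2)$. Then $Lh_1=h_0''-\nu^2h_0=O(\Lambda^{-1/2})$, so (A1) gives

$$
|h_1|\le C\Lambda^{-1/2}r^{-2}. \tag{B1}
$$

The contribution of $h_0$ is a tabulated integral [19, formula 3.983.1]. With $\cosh\chi=1+2\Lambda$,

$$
\Lambda\int u_\nu h_0\,dx=\frac{2\pi\Lambda\sin\nu\chi}{\sinh\chi\,\sinh\pi\nu}=\frac{\pi\sin(\nu\ln4\Lambda)}{\sinh\pi\nu}+o(1). \tag{B2}
$$

Estimate (B1) and the exact expression in (B2) also hold in the complex discs. Hence $\Lambda D$ is bounded in the half-strip.

For real $\Lambda$, reflection gives $\int u_\nu h_1\,dx=2\,\mathrm{Re}\int_0^\infty u_\nu h_1\,dx$. Put $\varrho=2\sqrt\Lambda\,e^{-x}$ and $s_0=1-i\nu$. At fixed $\varrho$,

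$$
\sqrt\Lambda\,u\to\varrho,\qquad \sqrt\Lambda\,(4\Lambda)^{-i\nu/2}u_\nu\to\varrho^{s_0}.
$$

The functions $\sqrt\Lambda\,(4\Lambda)^{-i\nu/2}L^{-1}u_\nu$ are bounded by (A1). Every local limit is a bounded solution of

$$
-(\varrho\partial_\varrho)^2V+(\kappa^2+\varrho^2)V=\varrho^{s_0}. \tag{B3}
$$

Such a solution is unique, because no nonzero combination of the modified Bessel functions $I_\kappa$ and $K_\kappa$ is bounded. By (B1), dominated convergence applies with the majorant $C\varrho/(1+\varrho)^2$ and the measure $d\varrho/\varrho$. Thus

$$
\Lambda(4\Lambda)^{-i\nu}\int_0^\infty u_\nu h_1\,dx\ \to\ \int_0^\infty\varrho^{s_0-1}\Big(V-\frac{\varrho^{s_0}}{1+\varrho^2}\Big)d\varrho . \tag{B4}
$$

To evaluate this integral, define

$$
\mathcal G(s)=2^{s-1}\frac{\Gamma\big(\frac{\kappa+s}{2}\big)}{\Gamma\big(1+\frac{\kappa-s}{2}\big)},\qquad
M_0(s)=\frac{\pi}{2\sin\frac{\pi(s_0+s)}{2}},\qquad M(s)=\mathcal G(s_0)\,\mathcal G(s)\,M_0(s).
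$$

Then $\mathcal G(s)\mathcal G(2-s)=1$ and $M(s+2)=-(\kappa^2-s^2)M(s)$. In the strip $-1<\mathrm{Re}\,s<3$, the function $M$ decays exponentially as $|\mathrm{Im}\,s|\to\infty$. Its only pole there is at $s=2-s_0$, with residue $-1$. Consider the bounded function

$$
V(\varrho)=\frac1{2\pi i}\int_{\mathrm{Re}\,s=0}M(s)\,\varrho^{-s}ds .
$$

The recurrence and a shift of the contour across the pole give

$$
\big(\kappa^2-(\varrho\partial_\varrho)^2\big)V=-\frac{\varrho^2}{2\pi i}\int_{\mathrm{Re}\,s=2}M(s)\,\varrho^{-s}ds=-\varrho^2\big(V-\varrho^{s_0-2}\big).
$$

So $V$ is the bounded solution of (B3).

The Mellin transform of $\varrho^{s_0}/(1+\varrho^2)$ is $M_0$, and $M-M_0$ is holomorphic throughout the strip. Since $\mathcal G(s_0)^2=4^{-i\nu}e^{-i\delta}$, the integral in (B4) equals

$$
M(s_0)-M_0(s_0)=\frac{\pi\,(4^{-i\nu}e^{-i\delta}-1)}{2i\sinh\pi\nu}.
$$

Therefore

$$
\Lambda\int u_\nu h_1\,dx=\frac{\pi}{\sinh\pi\nu}\big[\sin y-\sin(\nu\ln4\Lambda)\big]+o(1).
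$$

Adding (B2) proves (14).

**Proof of (17).** Let $q=0$, and let $Z(\theta)$ be $\Lambda$ times the remainder (A4). Then

$$
\Lambda\sigma_j=(-1)^{j-1}\tilde p^2\Lambda D+Z'(\theta_j). \tag{B5}
$$

Put $X=\tfrac12\ln4\Lambda$, and let $\Lambda\to\infty$ along a sequence with $\nu X=\omega+\pi n$. This fixes $y$ modulo $2\pi$.

The third term of (A4) does not contribute to the limit of $Z$. Indeed, $\sqrt G\,|N_{1,2}|\le C(r^{-1}+G^{-1/2})$ is bounded and tends to zero at each fixed $x$. The inverses of $L_0$ and $L_1$ have kernels that are integrable in the second variable, so $\sqrt G\,\eta\to0$ pointwise. Dominated convergence then applies.

The first two terms contribute an integrand bounded by $C\sqrt G\,u/r^2$, which is concentrated near $x=\pm X$. In the variable $x'=x-X$, estimate (A3) and the differential equations show that $\sqrt\Lambda\,\eta$ and $(-1)^n\sqrt\Lambda\,w$ converge locally along subsequences. Since $\ell_1,\ell_2=O(G^{-1/2})$, their limits solve

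$$
-\hat\eta''+\hat\eta+\hat w^2\hat{\mathbf z}=\tilde p\,\hat w\,\mathbf e,\qquad
-\hat w''+(\kappa^2+|\hat{\mathbf z}|^2)\hat w=\tilde p\,\mathbf e\cdot\hat{\mathbf z}, \tag{B6}
$$

where $\hat{\mathbf z}=(e^{-x'},0)+\hat\eta$ and $\vartheta=\nu x'+\omega+\theta$.

The limits satisfy $|\hat\eta|+\hat r|\hat w|\le C\varepsilon$, with $\hat r=1+e^{-x'}/2$. The maximum-principle bound (A1) and the Lipschitz estimates of appendix A hold for (B6) with $\hat r$ in place of $r$. The solution with this bound is therefore unique, and the whole sequence converges. The rescaled $w_1$ converges in the same way.

The limit depends on $\omega$ and $\theta$ only through $\omega+\theta$. Adding $\pi$ to this angle reverses $\mathbf e$, $\hat w$ and the limit of $w_1$, and it leaves the integrand unchanged. The half-line $x>0$ thus contributes $Y(\omega+\theta)$ to the limit of $Z$, for some $\pi$-periodic function $Y$. By the reflection $\mathcal P_1$, the other half-line contributes $-Y(\omega-\theta)$. Hence

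$$
Z(\theta)\to Z_\infty(\omega,\theta)=Y(\omega+\theta)-Y(\omega-\theta),
$$

and periodicity gives

$$
Z_\infty(\omega,\theta+\pi/2)=Z_\infty(\omega+\pi/2,\theta).
$$

The functions $Z$ are holomorphic and uniformly bounded for $|\mathrm{Im}\,\theta|<1$, so their $\theta$-derivatives converge as well. A shift of $\omega$ by $\pi/2$ is a shift of $y$ by $\pi$. Together with (B5) and (14), this proves (17).
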